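\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Minimizers for the entropic uncertainty principle]{Minimizers for the entropic uncertainty principle with non-conjugate R\'enyi orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sum of the R\'enyi entropies of $|f|^2$ and $|\wh f|^2$, of orders $\alpha$ and $\beta$, is bounded below exactly when $1/\alpha+1/\beta\ge2$. For conjugate orders the minimizers are Gaussians. We prove that minimizers also exist for non-conjugate orders, in every dimension, whenever $\alpha,\beta\ge1/2$ or $1/2\le\max(\alpha,\beta)\le1$. The problem has no compactness, even modulo its symmetries. We take the limit of a minimizing sequence on a locally compact abelian group and recover a minimizer as a slice of that limit. The Euler--Lagrange equation then shows that the known lower bound is never sharp and that, for $\alpha,\beta>1/2$, the optimal constant is strictly subadditive in the dimension.
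\end{abstract}

\maketitle

\section{Introduction}

Entropy measures the volume over which a function is spread, without regard to the shape or position of that volume. For a unit vector $f\in L^2(\R^d)$, the R\'enyi entropy of order $p/2$ of the density $|f|^2$ is
\begin{equation}\label{eqH}
H_p(f)=\frac{2}{2-p}\log\int|f|^p\quad(p\ne2),\qquad H_2(f)=-\int|f|^2\log|f|^2 .
\end{equation}
The optimal constant in the corresponding uncertainty principle is
\begin{equation}\label{eqB}
B_d(p,q)=\inf_{\|f\|_2=1}E_{p,q}[f],\qquad E_{p,q}[f]=H_p(f)+H_q(\wh f).
\end{equation}
The Gaussian $\varphi(x)=2^{d/4}e^{-\pi|x|^2}$ has $H_p(\varphi)=d\kappa_p$, where
\[
\kappa_p=\frac{\log(p/2)}{p-2}-\frac{\log2}{2},\qquad \kappa_2=\frac12\log\frac e2 .
\]
For conjugate exponents, the sharp Hausdorff--Young inequality \cite{Beckner} says that $B_d(p,p')=d(\kappa_p+\kappa_{p'})$; see \cite{BB}. The case $p=2$ is the inequality conjectured by Hirschman \cite{Hirschman} and proved in \cite{Beckner,BBM}. Non-conjugate exponents were considered in \cite{ZPV}.

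\begin{Theorem}[Zozor--Portesi--Vignat]
Let $0<p,q<\infty$. Then $B_d(p,q)>-\infty$ if and only if $\frac1p+\frac1q\ge1$.
\end{Theorem}

We shall be concerned with the open region
\begin{equation}\label{eqRegion}
0<p,q<\infty,\qquad \frac1p+\frac1q>1 .
\end{equation}
Here the monotonicity of $H_p$ in $p$ and the conjugate case give
\begin{equation}\label{eqKnown}
B_d(p,q)\ge d(\kappa_r+\kappa_{r'})>0,\qquad r=\max(p,q,2).
\end{equation}
This method, which is that of \cite{ZPV}, leaves open whether the bound is sharp and whether there are any states of minimal uncertainty. For $p=q=1$ the problem concerns the best constant in
\begin{equation}\label{eqL1}
\|f\|_2^2\le w\,\|f\|_1\|\wh f\|_1 .
\end{equation}
Edwin \cite{Edwin} has recently studied \eqref{eqL1} for real even functions, in connection with sign uncertainty, and has found the exponential rate in $d$ of the best constant for radial functions. Without radial symmetry, the bound used there is $w\le(2/e)^{d/2}$, which is \eqref{eqKnown}.

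Our main result (Theorem \ref{TheoremMinimum}) is that \emph{the infimum \eqref{eqB} is attained, for every $d\ge1$, if \eqref{eqRegion} holds and}
\begin{equation}\label{eqRange}
\min(p,q)\ge1\qquad\text{or}\qquad 1\le\max(p,q)\le2 .
\end{equation}
In particular \eqref{eqL1} has an extremizer among complex-valued functions. If $p,q\in[1,\infty)\setminus\{2\}$, every minimizing sequence is moreover precompact modulo symmetries (Theorem \ref{TheoremCompact}). We deduce that \eqref{eqKnown} is strict in the whole region \eqref{eqRegion}, and that
\begin{equation}\label{eqSub}
B_{d+k}(p,q)<B_d(p,q)+B_k(p,q)\qquad\text{if } p,q>1
\end{equation}
(Corollaries \ref{CorStrict} and \ref{CorSub}). Thus, in contrast with the conjugate case, a minimizer is never a tensor product when $p,q>1$. We do not find the value of $B_d(p,q)$, we do not decide whether minimizers are radial, and we do not prove existence outside the range \eqref{eqRange}.

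The difficulty is that \eqref{eqB} involves no weights, so there is no compact embedding to use. For example, the combs
\[
\sum_{k\in\mathbb Z}e^{-\pi k^2/n^2}e^{-\pi n^2(x-k)^2},\qquad n\to\infty,
\]
have bounded $E_{p,q}$ after normalization, yet they converge weakly to zero however they are translated, modulated and dilated. Christ \cite{Christ1,Christ2} excluded such behavior for the Hausdorff--Young inequality and for its restriction to indicator functions, by means of additive combinatorics. Maldague \cite{Maldague} did so for functions dominated by an indicator function. These are the closest earlier results.

Our strategy is to let such sequences converge, but on other groups. The combs, for instance, converge to a Gaussian on $\R^2$. We show that a minimizing sequence splits into pieces, each of which has a limit on a group $\R^d\times\Gamma$ (Theorem \ref{TheoremLimit}). The idea of extracting a locally compact group from an ultraproduct is taken from Hrushovski \cite{Hrushovski}; limits of functions on abelian groups were developed by Szegedy \cite{Szegedy}. Next, the inequality holds on $\R^d\times\Gamma$ with the unknown constant $B_d(p,q)$, and equality forces almost every slice to be a minimizer on $\R^d$ (Proposition \ref{PropSlice}). This step adapts Beckner's tensorization argument \cite{Beckner}; for radial functions and $p=q=1$, a slicing inequality of this kind appears in \cite[Lemma 2.1]{Edwin}. Finally, splitting into several pieces strictly increases the entropy (Proposition \ref{PropPieces}).

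\section*{Notation}

All groups are locally compact, abelian and second countable unless otherwise stated. Haar measure on the dual group is normalized by Plancherel's theorem. On $\R^d$ we use $\wh f(\xi)=\mathcal Ff(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$ and $T_af=f(\cdot-a)$. We write $p'$ for the conjugate exponent, $|A|$ for the measure of $A$, and $kA=A+\dots+A$ ($k$ summands). A \emph{compact open coset} is a coset of a compact open subgroup. A \emph{test function} is a Lipschitz function on $[0,\infty)$ with compact support in $(0,\infty)$. We put $\psi_\delta(t)=\min\{1,(t/\delta-1)_+\}$.

\section{R\'enyi entropies}

Let $\mu$ be a probability measure and let $X$ take values in $(-\infty,\infty]$. For $t\ne0$ set
\[
M_t(X)=\frac1t\log\int e^{tX}d\mu .
\]
This is nondecreasing in $t$ and in $X$. If $X\ge X'$ and $M_t(X)=M_t(X')$ is finite, then $X=X'$ almost everywhere.

Formula \eqref{eqH} makes sense for a unit vector on any measure space, and $H_p(f)=M_{1-p/2}(-\log|f|^2)$ for the measure with density $|f|^2$. Hence $H_p(f)$ is nonincreasing in $p$. Where finite, it is strictly decreasing unless $|f|$ is constant on $\{f\ne0\}$. If $f\in L^r$ for some $r>2$, then $H_2(f)=\lim_{r\downarrow2}H_r(f)\in(-\infty,\infty]$.

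Assume \eqref{eqRegion} and $q\le p$, so that $q<2$. Let $f$ be a unit vector on a group. If $\wh f\notin L^q$, we set $E_{p,q}[f]=+\infty$. Otherwise, choose a finite $r>\max(p,2)$ with $r'>q$. By the inequalities of Hausdorff--Young and H\"older,
\begin{equation}\label{eqLr}
\|f\|_r\le\|\wh f\|_{r'}\le\max\{1,\|\wh f\|_q\}.
\end{equation}
Thus $E_{p,q}[f]\in(-\infty,\infty]$ is well defined, and if it is finite then so are both entropies. The case $p\le q$ is symmetric, and $B_d(p,q)=B_d(q,p)$.

The \emph{symmetries} of the problem are the maps
\begin{equation}\label{eqSym}
f\mapsto|\det A|^{1/2}e^{2\pi ib\cdot x}f(Ax+a),\qquad A\in GL_d(\R),\ a,b\in\R^d .
\end{equation}
They subtract $\log|\det A|$ from $H_p(f)$ and add it to $H_q(\wh f)$.

\section{The uncertainty principle on $\R^d\times\Gamma$}

We shall need the cases of equality in the Hausdorff--Young inequality on a group; see \cite{HH} or \cite[Theorem 43.13]{HR}.

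\begin{Theorem}[Hewitt--Hirschman]\label{TheoremHH}
Let $1<p<2$ and $0\ne h\in L^p(\Gamma)$. If $\|\wh h\|_{p'}=\|h\|_p$, then $|h|$ and $|\wh h|$ are multiples of indicator functions of compact open cosets.
\end{Theorem}

\begin{Proposition}\label{PropSlice}
Assume \eqref{eqRegion}, $p\ge1$ and $q\ne2$. Let $f\in L^2(\R^d\times\Gamma)$ be a unit vector with $E_{p,q}[f]<\infty$. Then $E_{p,q}[f]\ge B_d(p,q)$. If equality holds, then:
\begin{enumerate}
\item[(i)] the infimum \eqref{eqB} is attained on $\R^d$;
\item[(ii)] if $p\ne2$, then $\wh f$ vanishes outside $\R^d\times L$ for a compact open coset $L\subset\wh\Gamma$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $B=B_d(p,q)$. Let $g_\eta(x)=g(x,\eta)$ be the Fourier transform of $f$ in the second variable. Put $m(\eta)=\|g_\eta\|_2^2$, so that $d\mu=m\,d\eta$ is a probability measure on $\wh\Gamma$. Where $m>0$, define
\[
u_\eta=m^{-1/2}g_\eta,\qquad X_p=H_p(u_\eta)+\log m,\qquad Y=H_q(\wh{u_\eta})-\log m .
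\]
With $t=1-q/2$ we have $\int e^{tY}d\mu=\|\wh f\|_q^q$, that is, $M_t(Y)=H_q(\wh f)$. Also $X_p+Y=E_{p,q}[u_\eta]\ge B$. We claim that the first inequality in
\begin{equation}\label{eqChain}
H_p(f)\ge M_{-t}(X_p)\ge M_{-t}(B-Y)=B-H_q(\wh f)
\end{equation}
holds as well.

Suppose $p\ne1,2$ and let $\sigma=p'/2-1=p'(1/p-1/2)$. Then $\sigma>-t$, because $p'>q$, and
\[
\int e^{\sigma X_p}d\mu=\int\|g_\eta\|_p^{p'}d\eta,\qquad e^{\sigma H_p(f)}=\|f\|_p^{p'} .
\]
If $p<2$, Minkowski's inequality and the Hausdorff--Young inequality on $\Gamma$ give
\begin{equation}\label{eqMink}
\Big(\int\|g_\eta\|_p^{p'}d\eta\Big)^{1/p'}\le\Big(\int\|g(x,\cdot)\|_{p'}^p\,dx\Big)^{1/p}\le\|f\|_p .
\end{equation}
If $p>2$, both inequalities are reversed and $\sigma<0$. In either case $H_p(f)\ge M_\sigma(X_p)\ge M_{-t}(X_p)$.

If $p=1$, then $X_1=2\log\|g_\eta\|_1\le H_1(f)$ pointwise.

If $p=2$, then $t>0$. For $r>2$ close to $2$ we have just shown that $H_2(f)\ge H_r(f)\ge M_{-t}(X_r)$. By \eqref{eqKnown}, $e^{-tX_r}\le e^{tY}$, so we may let $r\downarrow2$ by dominated convergence. This proves \eqref{eqChain}.

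Now assume equality. Then $X_p=B-Y$ almost everywhere, so $u_\eta$ is a minimizer for $\mu$-a.e.\ $\eta$. This is (i). If $p\ne1,2$, there is equality in both steps of \eqref{eqMink}. Equality in Minkowski's inequality means that $|g(x,\eta)|=a(x)b(\eta)$. By Theorem \ref{TheoremHH}, $b$ is carried by a compact open coset.

If $p=1$, then $\mu$ is carried by $L=\{\eta:\|g_\eta\|_1=\|f\|_1\}$, which is compact by the Riemann--Lebesgue lemma. A character $\eta$ lies in $L$ exactly when $f(x,\cdot)\overline\eta$ has constant argument for a.e.\ $x$. So $L$ is a coset of the group of characters which, for a.e.\ $x$, are essentially constant on $\{f(x,\cdot)\ne0\}$. As $L$ has positive measure, it is open.
\end{proof}

A finite or countable family of nonzero functions $f_j\in L^2(\R^d\times\Gamma_j)$ may be regarded as one function $F$ on the disjoint union of the groups. We write $\wh F=(\wh{f_j})$ and, if $\|F\|_2=1$, $E_{p,q}[F]=H_p(F)+H_q(\wh F)$.

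\begin{Proposition}\label{PropPieces}
Assume \eqref{eqRegion}, $p\ge1$ and $q<2$. If $\|F\|_2=1$, both entropies are finite and $E_{p,q}[F]\le B_d(p,q)$, then $F$ consists of a single function and $E_{p,q}[F]=B_d(p,q)$.
\end{Proposition}

\begin{proof}
Give the index $j$ the probability $m_j=\|f_j\|_2^2$. Set $u_j=m_j^{-1/2}f_j$ and
\[
X_j=H_p(u_j)+\log m_j,\qquad Y_j=H_q(\wh{u_j})-\log m_j,
\]
and keep $t,\sigma$ as above. Then $M_t(Y)=H_q(\wh F)$, and $X+Y\ge B_d(p,q)$ by Proposition \ref{PropSlice}. Hence
\begin{equation}\label{eqPieces}
M_{-t}(X)\ge B_d(p,q)-H_q(\wh F)\ge H_p(F).
\end{equation}
Suppose there are at least two functions. If $p\ne1,2$, then $\sum m_je^{\sigma X_j}=\sum\|f_j\|_p^{p'}$. The strict inequality between the $\ell^p$ and $\ell^{p'}$ norms of $(\|f_j\|_p)$ gives $H_p(F)>M_\sigma(X)\ge M_{-t}(X)$. If $p=1$, then $H_1(F)>\max_jX_j$. If $p=2$, Jensen's inequality gives
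\[
H_2(F)=\sum m_j(X_j-2\log m_j)\ge M_{-t}(X)-2\log\max_jm_j>M_{-t}(X).
\]
Each case contradicts \eqref{eqPieces}. So there is one function, and Proposition \ref{PropSlice} gives the equality.
\end{proof}

\section{Limits of concentrated sequences}

Fix a nonprincipal ultrafilter on $\mathbb N$. From now on $\lim_n$ is taken along it. Assertions about a sequence, such as boundedness, need only hold for a set of $n$ in the ultrafilter. Let $\mathcal H$ be the Hilbert space of bounded sequences $u=(u_n)$ in $L^2(\R^d)$, with norm $\|u\|=\lim_n\|u_n\|_2$, modulo sequences of norm zero. The Fourier transform acts termwise.

\begin{Definition}
Let $\mathcal T\subset\mathcal H$ be the closure of the set of sequences bounded in $L^1\cap L^2$, and let $\mathcal D=\{u\in\mathcal T:\wh u\in\mathcal T\}$.
\end{Definition}

Each of the following is equivalent to $u\in\mathcal T$:
\begin{enumerate}
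\item[(a)] $\lim_{\delta\to0}\lim_n\int_{|u_n|\le\delta}|u_n|^2=0$;
\item[(b)] for every $\eps>0$ there are sets $S_n$ of bounded measure such that $\|u_n\|_{L^2(S_n^c)}\le\eps$.
\end{enumerate}
Indeed, $\int_{|u_n|\le\delta}|u_n|^2\le\delta\|v_n\|_1+\|u_n\|_2\|u_n-v_n\|_2$ for any $v_n$, so membership implies (a). The implications from (a) to (b) and from (b) to membership are immediate.

For a test function $\Phi$ put $\Lambda_u(\Phi)=\lim_n\int\Phi(|u_n|)$, and put $\Lambda_f(\Phi)=\int\Phi(|f|)$ for a function $f$. Since $|\Phi(s)-\Phi(t)|\le C|s-t|(s+t)$, these quantities are continuous on $\mathcal H$ and on $L^2$, respectively.

\begin{Theorem}\label{TheoremLimit}
Let $0\ne u\in\mathcal D$. There is a finite or countable family $F=(f_j)$ of nonzero functions $f_j\in L^2(\R^d\times\Gamma_j)$ such that
\begin{equation}\label{eqDistr}
\|F\|_2=\|u\|,\qquad\Lambda_F=\Lambda_u,\qquad\Lambda_{\wh F}=\Lambda_{\wh u}.
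\end{equation}
Moreover, if $F$ is a single function which vanishes outside $\R^d\times L$, with $L$ a compact open coset, then the sets $S_n$ in {\rm(b)} can be chosen convex.
\end{Theorem}

\subsection{Some results in additive combinatorics and group theory}

The first result is the continuous Balog--Szemer\'edi--Gowers theorem \cite[Theorem 5.4]{Tao}. It is stated there for bounded open sets, and extends to measurable sets by approximation in measure.

\begin{Theorem}[Balog--Szemer\'edi--Gowers, Tao]\label{TheoremBSG}
For every $M$ there is a $K$ with the following property. If $A\subset\R^d$ satisfies $|A|\le M$ and $\|1_A*1_A\|_2\ge1/M$, then there are $x\in\R^d$ and an open symmetric set $Q$ such that $|Q|\le K$, $|A\cap(x+Q)|\ge1/K$, and $Q+Q$ is covered by $K$ translates of $Q$.
\end{Theorem}

The second is a weak form of the main results of \cite{FJ}.

\begin{Theorem}[Figalli--Jerison]\label{TheoremFJ}
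There is a $\delta_d>0$ such that, if $A\subset\R^d$ is open, $0<|A|<\infty$ and $|A+A|\le(2^d+\delta_d)|A|$, then the convex hull of $A$ has measure at most $2|A|$.
\end{Theorem}

The third is the structure theorem \cite[Theorem 24.30]{HR}.

\begin{Theorem}[Pontryagin--van Kampen]\label{TheoremPvK}
Every locally compact abelian group is isomorphic to $\R^k\times\Gamma_0$, where $\Gamma_0$ has a compact open subgroup.
\end{Theorem}

\subsection{Almost periodic parts}

\begin{Lemma}\label{LemmaCalc}
Let $\wh u\in\mathcal T$, and let $\psi$ be Lipschitz on $[0,\infty)$ and constant near infinity. Then $u\,\psi(|u|)$ has its Fourier transform in $\mathcal T$. So does $u\,\psi(w)$, if $w_n\ge0$ and $\|\wh{w_n}\|_1$ is bounded.
\end{Lemma}

\begin{proof}
Both expressions are Lipschitz in $u\in\mathcal H$, so we may assume that $\|\wh{u_n}\|_1$ is bounded. Then $u_n$ and $w_n$ are uniformly bounded. By the Weierstrass theorem we may replace $\psi(|u_n|)$ by a polynomial in $|u_n|^2$, and $\psi(w_n)$ by a polynomial in $w_n$. It remains to recall that $\mathcal FL^1$ is a Banach algebra closed under conjugation.
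\end{proof}

Note that for any measurable $w_n\ge0$ the elements $u\,\psi_\delta(w)$ converge in $\mathcal H$ as $\delta\downarrow0$. Indeed $\psi_\delta$ increases, so $\|u\psi_{\delta'}(w)-u\psi_\delta(w)\|^2\le\|u\psi_{\delta'}(w)\|^2-\|u\psi_\delta(w)\|^2$ for $\delta'<\delta$.

\begin{Definition}
Elements $u,v\in\mathcal H$ are \emph{disjoint} if $\lim_n\|u_nv_n\|_1=0$ and $\lim_n\|\wh{u_n}\wh{v_n}\|_1=0$. A \emph{part} of $u$ is an element $g\in\mathcal D$ disjoint from $u-g$. We call $g$ \emph{almost periodic} if
\[
\lim\nolimits_n|\{a\in\R^d:\|T_ag_n-g_n\|_2<\eps\}|>0\qquad\text{for every }\eps>0 .
\]
\end{Definition}

The elements disjoint from a given one form a closed subspace. If $u,v$ are disjoint, then $\min(|u_n|,|v_n|)\to0$ in $L^2$. So $u,v$ have representatives with disjoint supports, and the same holds for $\wh u,\wh v$. Consequently $u\perp v$, $\Lambda_{u+v}=\Lambda_u+\Lambda_v$ and $\Lambda_{\wh u+\wh v}=\Lambda_{\wh u}+\Lambda_{\wh v}$.

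\begin{Lemma}\label{LemmaPart}
Every nonzero $u\in\mathcal D$ has a nonzero almost periodic part.
\end{Lemma}

\begin{proof}
Let $\|u_n\|_2=1$. Since $\wh u\in\mathcal T$, $u$ is a limit of uniformly bounded sequences. Together with (a), this provides an $M$ such that $v_n=u_n1_{A_n}$, with $A_n=\{1/M<|u_n|<M\}$, satisfies $\|u_n-v_n\|_2\le1/4$. By (b), $\wh{v_n}$ has $L^2$ norm at least $1/2$ on a set of bounded measure. Therefore
\[
\|1_{A_n}*1_{A_n}\|_2\ge M^{-2}\|v_n*v_n\|_2=M^{-2}\|\wh{v_n}\|_4^2\ge c>0,\qquad|A_n|\le M^2 .
\]
Let $x_n,Q_n$ be given by Theorem \ref{TheoremBSG}. Then $1/K\le|Q_n|\le K$, and $kQ_n$ is covered by $K^{k-1}$ translates of $Q_n$. Put $\mu_n=|u_n|^2dx$ and $w_n=|u_n|^2*1_{3Q_n}*1_{Q_n}$. Then $\|\wh{w_n}\|_1$ is bounded and
\begin{equation}\label{eqw}
|Q_n|\,\mu_n(x+2Q_n)\le w_n(x)\le|Q_n|\,\mu_n(x+4Q_n).
\end{equation}
Define $g^\delta=u\,\psi_\delta(w)$, $g=\lim_{\delta\downarrow0}g^\delta$ and $h=u-g$. All of these lie in $\mathcal D$, by (b) and Lemma \ref{LemmaCalc}.

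If $y_n$ is a sequence with $\lim_n\mu_n(y_n+Q_n)>0$, the lower bound in \eqref{eqw} shows that $g_n^\delta=u_n$ on $y_n+Q_n$ for all small $\delta$. Taking $y_n=x_n$ gives $g\ne0$. Since also $|u_n-g_n^\delta|\le|u_n|$, the norm of $h_n$ on $y_n+Q_n$ tends to zero for every sequence $y_n$. Thus
\begin{equation}\label{eqVanish}
\lim\nolimits_n\sup_y\|h_n\|_{L^2(y+Q_n)}=0 .
\end{equation}
By the upper bound in \eqref{eqw}, a family of disjoint sets $x+4Q_n$ with $w_n(x)>\delta$ has at most $K/\delta$ members. Taking a maximal family, we see that $\{w_n>\delta\}$ is covered by a bounded number of translates of $8Q_n$, and hence of $Q_n$.

We check that $g$ and $h$ are disjoint. First, $g_n^\delta(u_n-g_n^{\delta'})=0$ if $2\delta'\le\delta$, so $\lim_n\|g_nh_n\|_1=0$. Next let $h_n'=h_n1_{S_n}$, with $|S_n|$ bounded. The convolution $g_n^\delta*h_n'$ is bounded in $L^1$, and it tends to zero in $L^\infty$ by \eqref{eqVanish} and the covering. Hence $\wh{g_n^\delta}\,\wh{h_n'}\to0$ in $L^2$. By (b) for $\wh{g^\delta}$, the convergence also holds in $L^1$. Letting $h'\to h$ and $\delta\to0$ gives $\lim_n\|\wh{g_n}\wh{h_n}\|_1=0$.

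Finally let $\eps>0$, and take representatives with $\|g_n\|_2\le1$. Choose $\delta$ with $\|g_n-g_n^\delta\|_2\le\eps$, and sets $\Sigma_n$ of bounded measure with $\|\wh{g_n}\|_{L^2(\Sigma_n^c)}\le\eps$. The sets $W_n=\{w_n>\delta\}+Q_n$ have bounded measure. So the contractions $P_n=\mathcal F^{-1}1_{\Sigma_n}\mathcal F1_{W_n}$ have bounded Hilbert--Schmidt norms, and the image of the unit ball under $P_n$ is covered by $N$ balls of radius $\eps$, with $N$ independent of $n$. For $a\in Q_n$ we have $\|T_ag_n-P_nT_ag_n\|_2\le2\eps$. Thus $\|T_ag_n-T_{a'}g_n\|_2\le6\eps$ for all $a,a'$ in some subset of $Q_n$ of measure at least $|Q_n|/N$. Fixing $a'$, we conclude that $g$ is almost periodic.
\end{proof}

\subsection{Proof of Theorem \ref{TheoremLimit}}

\emph{Step 1: reduction to one part.} Take a maximal family $(g^j)$ of pairwise disjoint, nonzero, almost periodic parts of $u$. They are orthogonal and $\langle u,g^j\rangle=\|g^j\|^2$, so the family is at most countable and $\sum g^j$ converges. The remainder $h=u-\sum g^j\in\mathcal D$ is disjoint from each $g^j$. If $h\ne0$, it has a nonzero almost periodic part $g$. Since $g$ and $\wh g$ are restrictions of $h$ and $\wh h$ to sequences of sets, $g$ is disjoint from each $g^j$. It is also disjoint from $h-g$, and hence from $u-g$. This contradicts maximality. So $u=\sum g^j$. By additivity and continuity, it suffices to construct one function $f$ for an almost periodic $u\in\mathcal D$ with $\|u_n\|_2=1$.

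\emph{Step 2: the group.} Put $\rho_n(a)=\|T_au_n-u_n\|_2$, which is symmetric and subadditive, and $V_n(\eps)=\{\rho_n<\eps\}$. By assumption $\lim_n|V_n(\eps)|>0$. Choose $v_n=u_n1_{S_n}$ as in (b), with $\|u_n-v_n\|_2\le1/10$. On $V_n(1)$ we have $|\langle T_av_n,v_n\rangle|\ge1/4$. Hence $|V_n(1)|\le4\|v_n\|_1^2$ is bounded.

Call a sequence of sets $E_n$ \emph{totally bounded} if, for every $\eps>0$, it is covered by a bounded number of translates of $V_n(\eps)$. Such a sequence has bounded outer measure, and the sum of two such sequences is totally bounded. By the usual packing argument, $(E_n)$ is totally bounded if $E_n+V_n(\eps)$ has bounded measure for some $\eps>0$. This applies to $E_n=V_n(1/2)$.

Let $G$ be the group of all sequences $a=(a_n)$ in $\R^d$, modulo the zero set of $\rho(a)=\lim_n\rho_n(a_n)$. It has the invariant metric $\rho(a-b)$ and, like every metric ultraproduct, it is complete. The ball $\{\rho<1/2\}$ is totally bounded. So $G$ is locally compact, though it need not be second countable.

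\emph{Step 3: Haar measure.} Let $\mathcal C$ consist of the sequences $(\phi_n)$ of functions which are uniformly bounded, uniformly Lipschitz with respect to $\rho_n$, and vanish outside a totally bounded sequence of sets. This class is closed under sums, products, convolutions, translations, reflection, and composition with Lipschitz maps of $\mathbb C$ fixing $0$. Each member defines $\phi\in C_c(G)$ by $\phi(a)=\lim_n\phi_n(a_n)$, and $\|\phi\|_\infty=\lim_n\|\phi_n\|_\infty$. As the supports have bounded measure,
\[
I(\phi)=\lim\nolimits_n\int_{\R^d}\phi_n
\]
is a well-defined, positive, translation invariant functional on the algebra $\mathcal A$ of these limits.

For $\eps\le1/2$ the functions $(\eps-\rho(\cdot-a))_+$ belong to $\mathcal A$, and $I$ does not vanish on them. Adding and truncating such functions, we obtain cutoffs in $\mathcal A$, with values in $[0,1]$, equal to $1$ on a given compact set and supported in a given neighborhood of it. By the Stone--Weierstrass theorem, every element of $C_c(G)$ is then a uniform limit of elements of $\mathcal A$ with supports in a fixed compact set. Therefore $I$ extends to a Haar integral on $G$. The map $J:(\phi_n)\mapsto\phi$ preserves products, convolutions and $L^s$ norms for $1\le s<\infty$. It extends to an isometry from the closure $\overline{\mathcal C}\subset\mathcal H$ into $L^2(G)$.

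\emph{Step 4: the limit function.} Let $k_n=1_{V_n(\eps)}/|V_n(\eps)|$, with $\eps\le1$, and $h_n=u_n*k_n$. Then $\|h-u\|\le\eps$, $h\in\mathcal T$, and
\[
|h_n(x)|\le\|k_n\|_2,\qquad|h_n(x)-h_n(y)|\le\|k_n\|_2\,\rho_n(x-y),
\]
where $\|k_n\|_2$ is bounded. Given $\delta>0$, for small $\eps'$ the set $\{|h_n|>\delta\}+V_n(\eps')$ lies in $\{|h_n|>\delta/2\}$, which has bounded measure. So $h\,\psi_\delta(|h|)\in\mathcal C$, and this converges to $h$ as $\delta\to0$, by (a). Hence $u\in\overline{\mathcal C}$, and we define $f=Ju$.

Fix a sequence in $\mathcal C$ converging to $u$. Let $G_0$ be an open $\sigma$-compact subgroup of $G$ containing the supports of the corresponding limits. Then $G_0$ is second countable, and we regard $f$ as a function on $G_0$. For each member $(\phi_n)$ of the approximating sequence we have $\int\Phi(|\phi|)=\lim_n\int\Phi(|\phi_n|)$. Moreover, for all $k\ge1$,
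\[
\int_{\wh{G_0}}|\wh\phi|^{2k}=\|\phi^{*k}\|_2^2=\lim\nolimits_n\|\phi_n^{*k}\|_2^2=\lim\nolimits_n\int_{\R^d}|\wh{\phi_n}|^{2k}.
\]
These Fourier transforms are uniformly bounded, and on bounded intervals $\Phi(s)/s^2$ is a uniform limit of polynomials in $s^2$. Hence $\int\Phi(|\wh\phi|)=\lim_n\int\Phi(|\wh{\phi_n}|)$. By continuity, $f$ satisfies \eqref{eqDistr}.

\emph{Step 5: the dimension.} Write $G_0=\R^k\times\Gamma_0$ as in Theorem \ref{TheoremPvK}, and let $L_0\subset\Gamma_0$ be a compact open subgroup. By \cite{Beckner} there is a constant $0<\gamma<1$ such that, in every dimension $l$,
\[
\|\phi*\phi\|_{L^2(\R^l)}\le\gamma^l\|\phi\|_{L^{4/3}(\R^l)}^2,
\]
with equality for the standard Gaussian. The inequality with constant $\gamma^d$ passes through $J$ to $\mathcal A$, and by density to $L^{4/3}(G)$. Testing it on $e^{-\pi|x|^2}\otimes1_{L_0}$ gives $\gamma^k\le\gamma^d$. So $k\ge d$ and $G_0=\R^d\times\Gamma$. This proves the first assertion.

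\emph{Step 6: convexity.} Suppose $f$ vanishes outside $\R^d\times L$. After translating the $u_n$, we may assume that $L$ is a subgroup. Let $W_R=\{|x|\le R\}\times L$, and choose $R$ with $\|f\|_{L^2(W_R^c)}<\eps/2$. Choose $\lambda>1$ with $2^d\lambda^{2d}<2^d+\delta_d$. Take cutoffs $\phi,\phi'\in\mathcal A$, represented by sequences with values in $[0,1]$, such that
\[
1_{W_R}\le\phi\le1_{W_{\lambda R}},\qquad1_{W_{2\lambda R}}\le\phi'\le1_{W_{2\lambda^2R}} .
\]
The open sets $A_n=\{\phi_n>1/2\}$ satisfy $A_n+A_n\subset\{\phi_n'>1/2\}$. Otherwise there would be $a,b\in G$ with $\phi(a),\phi(b)\ge1/2$ and $\phi'(a+b)\le1/2$. Integrating $(2\phi_n-1)_+$ and $\min(2\phi_n',1)$, we obtain
\[
\lim\nolimits_n|A_n|\ge|W_R|,\qquad\lim\nolimits_n|A_n+A_n|\le2^d\lambda^{2d}|W_R| .
\]
By Theorem \ref{TheoremFJ}, the convex hulls $S_n$ of the $A_n$ have bounded measure. Finally, $\lim_n\|u_n\|_{L^2(S_n^c)}\le2\|(1-\phi)f\|_2<\eps$. \qed

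\section{Existence of minimizers}

\begin{Theorem}\label{TheoremMinimum}
Let $d\ge1$ and let $p,q$ satisfy \eqref{eqRegion} and \eqref{eqRange}. Then $E_{p,q}$ attains its minimum on the unit sphere of $L^2(\R^d)$.
\end{Theorem}

\begin{proof}
We may assume $q\le p$. Then $q<2$ and $p\ge1$, and $q\ge1$ if $p>2$. Write $B=B_d(p,q)$ and let $v=(v_n)$ be a minimizing sequence. After a dilation, $\|\wh{v_n}\|_q=1$, so that $H_p(v_n)\to B$. By \eqref{eqLr}, $\|v_n\|_r\le1$ for some $r>\max(p,2)$. Since $\int_{|\wh{v_n}|\le\delta}|\wh{v_n}|^2\le\delta^{2-q}$, we have $\wh v\in\mathcal T$.

\emph{The case $p\le2$.} If $p<2$, then $v\in\mathcal T$ for the same reason. If $p=2$, the $L^r$ bound controls $\int|v_n|^2\log^+|v_n|$. Hence $\int|v_n|^2\log^+(1/|v_n|)$ is bounded, and again $v\in\mathcal T$ by (a).

Let $F$ be the family which Theorem \ref{TheoremLimit} assigns to $v$. Approximating from below by test functions, we find that
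\begin{equation}\label{eqFatou}
\int\Phi(|F|)\le\lim\nolimits_n\int\Phi(|v_n|),\qquad\int\Phi(|\wh F|)\le\lim\nolimits_n\int\Phi(|\wh{v_n}|)
\end{equation}
for every continuous $\Phi\ge0$ with $\Phi(0)=0$. In view of the $L^2$ and $L^r$ bounds, the first inequality is an equality if $\Phi(s)=o(s^2)$ at $0$ and $\Phi(s)=o(s^r)$ at infinity. This covers $s^2\log^+s$, and also $s^p$ when $p>2$. It follows that $H_q(\wh F)\le0$ and $H_p(F)\le B$, and that both are finite.

\emph{The case $p>2$.} Let $u=\lim_{\delta\downarrow0}v\,\psi_\delta(|v|)$. Each $v\,\psi_\delta(|v|)$ is bounded in $L^1$, so $u\in\mathcal D$ by Lemma \ref{LemmaCalc}. Clearly $\Lambda_u=\Lambda_v$. As $\|v_n\|_p$ has a positive limit, $\Lambda_v\ne0$, and so $\lambda=\|u\|\in(0,1]$. Since $|v_n-v_n\psi_\delta(|v_n|)|\le2\delta$, the difference $v-u$ is orthogonal to $\mathcal T$.

Let $F$ be the family assigned to $u$. As above, $\|F\|_p=\lim_n\|v_n\|_p$. To estimate $\wh F$, take a test function $0\le\chi\le1$ and put $z=|\wh u|^{q-2}\chi(|\wh u|)\,\wh u$. By Lemma \ref{LemmaCalc}, $\mathcal F^{-1}z\in\mathcal T$. Hence, since $q\ge1$,
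\[
N:=\int|\wh F|^q\chi(|\wh F|)=\langle\wh u,z\rangle=\langle\wh v,z\rangle\le\lim\nolimits_n\|z_n\|_{q'}\le N^{1/q'},
\]
where the last term is read as $1$ if $q=1$. Thus $N\le1$ for all $\chi$, and $\|\wh F\|_q\le1$. Therefore
\[
E_{p,q}[F/\lambda]\le B-\Big(\frac{2p}{2-p}+\frac{2q}{2-q}\Big)\log\lambda .
\]
The expression in parentheses is negative by \eqref{eqRegion}. So $E_{p,q}[F/\lambda]\le B$, with strict inequality if $\lambda<1$. Proposition \ref{PropPieces} forces $\lambda=1$, that is, $u=v$.

In both cases, then, $v\in\mathcal D$, and any family $F$ satisfying \eqref{eqDistr} for $v$ has finite entropies and $E_{p,q}[F]\le B$. By Proposition \ref{PropPieces}, $F$ is a single function and $E_{p,q}[F]=B$. Proposition \ref{PropSlice}(i) now provides a minimizer.
\end{proof}

\begin{Theorem}\label{TheoremCompact}
Let $p,q\in[1,\infty)\setminus\{2\}$ satisfy \eqref{eqRegion}. Every minimizing sequence has a subsequence which, after applying symmetries \eqref{eqSym}, converges in $L^2(\R^d)$ to a minimizer.
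\end{Theorem}

\begin{proof}
We continue the preceding proof. Proposition \ref{PropSlice}(ii) applies both to $F$ with exponents $(p,q)$ and to $\wh F$ with exponents $(q,p)$. So each of $F$ and $\wh F$ is carried by the product of $\R^d$ with a compact open coset. This holds for the family assigned to $v$, and equally for the inverse Fourier transform of the family assigned to $\wh v$. By the last assertion of Theorem \ref{TheoremLimit}, for each $0<\eps\le\eps_0=1/10$ there are convex sets $S_n^\eps,\Sigma_n^\eps$ of bounded measure outside which $v_n$ and $\wh{v_n}$, respectively, have $L^2$ norm at most $\eps$.

The bound $\|v_n\|_r\le1$ shows that $|S_n^\eps\cap S_n^{\eps_0}|\ge c>0$. By John's theorem, a volume preserving affine map puts $S_n^{\eps_0}$ inside a fixed ball $\{|x|\le R\}$. The convex set $S_n^\eps\cap S_n^{\eps_0}$ then contains a ball of fixed radius. Since $S_n^\eps$ is convex and of bounded measure, it lies in a fixed ball depending on $\eps$.

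Next, $\|T_b\wh{v_n}-\wh{v_n}\|_2\le2\eps_0+2\pi R|b|\le1/2$ for $|b|\le c'$. If $\Sigma_n^\eps$ and $\Sigma_n^\eps+b$ were disjoint, this norm would be at least $1-2\eps$. So $\Sigma_n^\eps$ has width at least $c'$ in every direction and, being convex of bounded measure, it has bounded diameter. It also meets $\Sigma_n^{\eps_0}$, which contains $0$ after a modulation.

Along a diagonal subsequence, both $|v_n|^2$ and $|\wh{v_n}|^2$ are therefore tight. By the Kolmogorov--Riesz theorem a further subsequence converges in $L^2$. Fatou's lemma, together with the $L^r$ bound when $p>2$, shows that the limit is a minimizer.
\end{proof}

\section{Euler--Lagrange equations}

For $p>1$ and a unit vector $f$ with finite $H_p(f)$, define the tempered distribution
\[
U_p(f)=\frac{2p}{2-p}\Big(\frac{|f|^{p-2}f}{\|f\|_p^p}-f\Big)\quad(p\ne2),\qquad U_2(f)=-2f\big(\log|f|^2+H_2(f)\big).
\]
It vanishes exactly when $|f|$ is constant on $\{f\ne0\}$.

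\begin{Theorem}\label{TheoremEL}
Let $p,q>1$ satisfy \eqref{eqRegion}. Every minimizer $f$ solves
\begin{equation}\label{eqEL}
U_p(f)+\mathcal F^{-1}U_q(\wh f)=0,
\end{equation}
and neither term vanishes.
\end{Theorem}

\begin{proof}
For a Schwartz function $\phi$ and real $s$, let $f_s=(f+s\phi)/\|f+s\phi\|_2$. By dominated convergence,
\[
\frac{d}{ds}\Big|_{s=0}H_p(f_s)=\operatorname{Re}\int U_p(f)\,\overline\phi ,
\]
and similarly for $H_q(\wh{f_s})$. Using $\phi$ and $i\phi$ gives \eqref{eqEL}. If one term vanishes, so does the other. Then $f$ and $\wh f$ are both carried by sets of finite measure, which forces $f=0$ by the theorem of Amrein--Berthier and Benedicks \cite{AB,Benedicks}.
\end{proof}

\begin{Corollary}\label{CorStrict}
The lower bound \eqref{eqKnown} for $B_d(p,q)$ is strict for all $d\ge1$ and all $p,q$ satisfying \eqref{eqRegion}.
\end{Corollary}

\begin{proof}
Let $q\le p$ and $r=\max(p,2)$, and choose $\max(q,1)<s<s_1<r'$. By Theorem \ref{TheoremMinimum}, $E_{r,s}$ has a minimizer $f$. By Theorem \ref{TheoremEL}, $|\wh f|$ is not constant on $\{\wh f\ne0\}$. Hence
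\[
B_d(p,q)\ge B_d(r,s)=E_{r,s}[f]>E_{r,s_1}[f]\ge d(\kappa_r+\kappa_{r'}).\qedhere
\]
\end{proof}

\begin{Corollary}\label{CorSub}
If $p,q>1$ satisfy \eqref{eqRegion}, then \eqref{eqSub} holds for all $d,k\ge1$.
\end{Corollary}

\begin{proof}
Let $f$ and $g$ be minimizers on $\R^d$ and $\R^k$. Then $E_{p,q}[f\otimes g]=B_d(p,q)+B_k(p,q)$. A direct computation, valid also for $p=2$, gives
\[
U_p(f\otimes g)=U_p(f)\otimes g+f\otimes U_p(g)+\Big(\frac1p-\frac12\Big)U_p(f)\otimes U_p(g).
\]
Since $f$ and $g$ solve \eqref{eqEL}, the left-hand side of \eqref{eqEL} for $f\otimes g$ equals
\[
\Big(\frac1p+\frac1q-1\Big)U_p(f)\otimes U_p(g)\ne0 .
\]
So $f\otimes g$ is not a minimizer.
\end{proof}

\begin{Example}
The Gaussian is not even a critical point in the region \eqref{eqRegion}. Let $y=2\sqrt\pi\,x_1$ and $P=y^4-6y^2+3$. The Hermite function $P\varphi$ is orthogonal to $\varphi$ and equals its Fourier transform. Let $f_s$ be the normalization of $(1+sP)\varphi$. For the probability density proportional to $\varphi^p$, the variable $y$ is normal with variance $2/p$, so $P$ has mean $3(2/p-1)^2$. It follows that
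\[
\frac{d}{ds}\Big|_{s=0}E_{p,q}[f_s]=12\Big(\frac1p+\frac1q-1\Big)>0 .
\]
For exponents $p\le1$, the differentiation is justified by the bound $\big||1+z|^p-1-pz\big|\le Cz^2$ for $z\in\R$. Together with Corollary \ref{CorStrict}, we obtain
\[
d(\kappa_r+\kappa_{r'})<B_d(p,q)<d(\kappa_p+\kappa_q),\qquad r=\max(p,q,2).
\]
For $p=q=1$, this says that the best constant $w=e^{-B_d(1,1)/2}$ in \eqref{eqL1}, which is attained by Theorem \ref{TheoremMinimum}, lies strictly between $2^{-d/2}$ and $(2/e)^{d/2}$.
\end{Example}

\end{document}
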